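\documentclass[aps,pra,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\let\Re\relax\DeclareMathOperator{\Re}{Re}
\let\Im\relax\DeclareMathOperator{\Im}{Im}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\eps}{\varepsilon}
\newcommand{\Din}{D_{\mathrm{in}}}

\begin{document}

\title{Fermion and pair spectra with error bounds in the BCS-BEC crossover:
A convergent real-frequency solver}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Luttinger-Ward equations of the strongly attractive Fermi gas can now be solved in real frequency, but convergence and accuracy have only been checked empirically. We construct a real-frequency solver that takes the imaginary-time solution, with finite error bars, as input. We prove that it converges geometrically for every normal-state solution, at any scattering length and without ultraviolet cutoff, at a rate that does not deteriorate near the superfluid transition. At fixed spectral resolution the discretization error falls exponentially with the number of frequency points per thermal energy. Gaussian-broadened fermion and pair spectra inherit the error of the input only linearly, whereas analytic continuation alone admits no power-law bound. The same estimate gives a convergence criterion for the conventional iteration and an error bound in terms of the residual.
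\end{abstract}

\maketitle

\section{Introduction}

Dilute fermions with a strong short-range attraction behave in the same way whether they are cold atoms or neutrons \cite{bloch,strinati}. Their excitation spectra can now be measured with momentum resolution \cite{li}, and questions such as the existence of a pseudogap turn on details of the line shape. Comparison with these measurements calls for theoretical spectra whose numerical error is under control.

A standard description of the BCS-BEC crossover is the self-consistent T-matrix, or Luttinger-Ward theory, in which dressed fermions and dressed pairs determine each other \cite{haussmann93,haussmann07}. Its equations are routinely solved in imaginary time. Spectra were long extracted from that solution by analytic continuation \cite{haussmann09}, which is an ill-conditioned step \cite{trefethen}.

Enss \cite{enss} avoided this step by iterating the equations in real frequency with an interpolated self-energy. He estimated the discretization error to be of first order in the grid spacing, and observed convergence after about a dozen steps, somewhat more slowly near the transition temperature $T_c$. Johansen, Frank, and Lang \cite{johansen} solved the same equations by Fourier transforms, and Dizer, Horak, and Pawlowski \cite{dizer} by spectral representations. More recently, Farid \emph{et al.}\ \cite{farid} developed a pole calculus for real-frequency diagrams in which each single operation has a controlled error. To our knowledge, none of these works proves that the iteration converges or bounds the distance of its output from the self-consistent solution. Rigorous existence results are available for simpler, local self-consistency equations \cite{cances}. For the resonant gas there are two further obstacles: the pair bubble is ultraviolet divergent, and the pair propagator becomes singular at $T_c$.

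Here we give a solver for which both statements can be proved throughout the normal state. Its input is the imaginary-time solution, known to accuracy $\Din$, and it represents the fermion spectrum by $R$ poles of positive weight in each frequency interval of width $T$. After $j$ iterations the fermion and pair spectra, convolved with a Gaussian of any fixed width, have an error
\begin{equation}
\label{eq:summary}
\mathcal O\bigl(2^{-j}+(4\pi)^{-2R}+\Din+r\bigr),
\end{equation}
where $r$ is the tolerance to which a single step is carried out. The bound is uniform in frequency and momentum. It does not depend on the width of the spectral lines or on the distance from $T_c$.

Several ingredients are borrowed. Mixing Matsubara sums with real-frequency integrals goes back to the work of Marsiglio, Schossmann, and Carbotte on Eliashberg theory \cite{msc}, and self-consistency on a line above the real axis was used by Schmalian \emph{et al.}\ \cite{schmalian}. Given the imaginary-time solution, real-time propagation is known to be a Volterra problem \cite{kaye,dong}, and our use of a distant line is the frequency-space analog of the exponentially weighted norms for such problems \cite{bielecki}. Projection onto positive spectra \cite{huang} and Gauss quadrature \cite{gautschi} are standard. The new element is a contraction estimate for the zero-range equations (Lemma~\ref{lem:contr}), from which the solver and its error bound follow.

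Section~\ref{sec:model} states the equations and derives basic bounds. Section~\ref{sec:solver} presents the solver and proves convergence. In Sec.~\ref{sec:spectra} we obtain error bounds for the spectra, and in Sec.~\ref{sec:disc} we discuss their scope. The appendices contain two technical proofs.

\section{Fermi gas model in Luttinger-Ward theory}
\label{sec:model}

\subsection{Fermions and pairs}

We study a spin-balanced Fermi gas in three dimensions with a contact interaction of scattering length $a$, at temperature $T=1/\beta>0$ and chemical potential $\mu$. Units are $\hbar=m=k_B=1$. Momenta $p,k,q$ are vectors, $\int_k=\int d^3k/(2\pi)^3$, and $\xi_p=p^2/2-\mu$. The binding energy is $E_b=a^{-2}$ for $a>0$ and zero otherwise. The Fermi and Bose functions are $f(z)=1/(e^{\beta z}+1)$ and $b(z)=1/(e^{\beta z}-1)$.

By a \emph{spectrum} we mean a measurable family of probability measures $A(p,d\eps)$, so that arbitrarily sharp peaks are allowed. It defines the Green function and the self-energy at nonreal $z$,
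\begin{equation}
G(p,z)=\int\frac{A(p,d\eps)}{z-\eps}=\frac1{z-\xi_p-\Sigma(p,z)},
\end{equation}
as well as the momentum distribution $n(p)=\int f(\eps)A(p,d\eps)$ and the density per spin $n=\int_p n(p)$. With the cutoff removed, the pair self-energy and the pair propagator are
\begin{align}
\label{eq:Pi}
\Pi(q,z)&=\int_k\Bigl[\iint\frac{1-f(\eps)-f(\eps')}{z-\eps-\eps'}\,A(k,d\eps)A(q-k,d\eps')+\frac1{|k-q/2|^2}\Bigr],\\
\label{eq:Gamma}
\Gamma(q,z)&=\frac1{(4\pi a)^{-1}-\Pi(q,z)}.
\end{align}
In vacuum $\Pi=\sqrt{-s}/4\pi$, where throughout
\begin{equation}
s=z+2\mu-q^2/4 .
\end{equation}
We call a spectrum \emph{normal} if $n$ is finite and if the pairs have a spectral measure $B$ on $\omega\ne0$ with the bosonic sign and a finite contact,
\begin{equation}
\Gamma(q,z)=\int\frac{B(q,d\omega)}{z-\omega},\qquad \omega B\ge0,\qquad
\mathcal C=\int_q N(q)<\infty,\qquad N(q)=\int b(\omega)B(q,d\omega).
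\end{equation}
The sign condition expresses stability against pair condensation. Scattering off pairs produces the fermion self-energy
\begin{equation}
\label{eq:Phi}
\Phi[A,B](p,z)=\int_k\iint\frac{f(\eps)+b(\omega)}{z+\eps-\omega}\,A(k,d\eps)B(p+k,d\omega).
\end{equation}
A \emph{solution} is a normal spectrum with $\Sigma=\Phi[A,B]$, for which $\Sigma$ is bounded above some horizontal line, uniformly in $p$. The last condition holds whenever $\Gamma$ is bounded there, as it is in vacuum. These are the equations of Refs.~\cite{enss,johansen,dizer}. We assume that a solution exists at the parameters of interest. It need not be unique, since the imaginary-time input selects one.

\subsection{Bounds away from the real axis}

All our estimates involve the state only through one thermodynamic energy scale,
\begin{equation}
\label{eq:E}
E\ge\max\{T,\;|\mu|,\;E_b,\;n^{2/3},\;\mathcal C^{1/2}\}.
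\end{equation}
In the degenerate unitary gas $E$ can be taken of the order of the Fermi energy, also at $T_c$. We write $X\lesssim Y$ if $X\le cY$ with a purely numerical constant $c$.

If $h$ is analytic in the upper half plane and $\Im h$ does not change sign, the Schwarz-Pick lemma gives $|h'(z)|\le|\Im h(z)|/\Im z$. Therefore
\begin{equation}
\label{eq:harnack}
|h(x+iy)|\le(y'/y)\,|h(x+iy')|,\qquad 0<y\le y'.
\end{equation}
This applies to $G$ and $\Sigma$, and for a normal spectrum to $z\Gamma$.

\begin{lemma}
\label{lem:apriori}
There is a numerical constant $c_0\ge4$ such that the following holds with $\eta_0=c_0E$.

(i) If a spectrum has $n\le E^{3/2}$ and $|\Sigma|\le2E$ on a line $\Im z=y\ge\eta_0$, then on that line
\begin{gather}
\label{eq:Gbound}
|G(p,z)|\le\frac2{|z-\xi_p|},\qquad
\int\frac{A(p,d\eps)}{|z-\eps|^2}\le\frac6{|z-\xi_p|^2},\\
\label{eq:bubble}
\int_k\int\frac{A(q-k,d\eps)}{|z-\eps-\xi_k|^2}\le\frac{3\Re\sqrt s}{2\pi y},\\
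\label{eq:Gammabound}
|\Gamma(q,z)|\le\frac{8\pi}{|s|^{1/2}},\qquad
|\Im\Gamma(q,z)|\lesssim\frac{\Re\sqrt s+\sqrt y}{|s|}.
\end{gather}
If the spectrum is also normal with $\mathcal C\le E^2$, then $|\Phi[A,B]|\le E$ on that line.

(ii) A solution satisfies $|\Sigma|\le E$ for all $\Im z\ge\eta_0$.
\end{lemma}

\emph{Proof.} Equation~\eqref{eq:Gbound} follows from $2E\le y/2$ and $\int A/|z-\eps|^2=(1+|\Im\Sigma|/y)|G|^2$. We apply its second part at the point $z-\xi_k$. Since $z-\xi_k-\xi_{q-k}=s-|k-q/2|^2$ and $\int_k|s-k^2|^{-2}=\Re\sqrt s/(4\pi y)$, this gives Eq.~\eqref{eq:bubble}.

Let $A_0$ be the free spectrum. In the part of Eq.~\eqref{eq:Pi} without Fermi functions we write $AA-A_0A_0=(A-A_0)A+A_0(A-A_0)$. The factor $A-A_0$ integrates to $G-G_0=G\Sigma G_0$, which is bounded by $4E/|z-\xi_p|^2$. Equation~\eqref{eq:bubble} thus controls both terms. The part with Fermi functions is at most $2n/y$. Hence the momentum integral converges absolutely, and
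\begin{equation}
\label{eq:Pibound}
\bigl|\Pi-\sqrt{-s}/4\pi\bigr|\lesssim(E/y)\Re\sqrt s+E^{3/2}/y .
\end{equation}
The right side is at most $2|s|^{1/2}/c_0$, while $|a^{-1}-\sqrt{-s}|\ge|s|^{1/2}-\sqrt{E_b}$. For large $c_0$ this proves the first bound in Eq.~\eqref{eq:Gammabound}, and $\Im\Gamma=|\Gamma|^2\Im\Pi$ gives the second. Finally, Eq.~\eqref{eq:Phi} yields
\begin{equation}
\label{eq:Phibound}
|\Phi[A,B]|\le8\pi n/\sqrt y+\mathcal C/y,
\end{equation}
which is at most $E$ for large $c_0$.

For (ii) we first apply (i) with $E$ replaced by a larger scale that bounds $\Sigma$. Equation~\eqref{eq:Phibound} then shows that $|\Sigma|\le E$ above some height $y$. By Eq.~\eqref{eq:harnack}, $|\Sigma|\le2E$ above $y/2$, and (i) improves this to $|\Sigma|\le E$ above $\max(y/2,\eta_0)$. Finitely many repetitions reach $\eta_0$. \hfill$\square$

We call a spectrum \emph{regular} if $n\le E^{3/2}$ and $|\Sigma|\le2E$ for all $\Im z\ge\eta_0$. A regular spectrum need not be normal.

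\subsection{Mixed representation}

Let $\omega_l=(2l+1)\pi T$ and $\nu_l=2l\pi T$. The partial fraction expansions of $f(\eps)-f(z)$ and $b(\omega)-b(z)$ give
\begin{align}
\label{eq:fid}
\int\frac{f(\eps)A(p,d\eps)}{z-\eps}&=f(z)G(p,z)+T\sum_l\frac{G(p,i\omega_l)}{z-i\omega_l},\\
\label{eq:bid}
\int\frac{b(\omega)B(q,d\omega)}{z-\omega}&=b(z)\Gamma(q,z)-T\sum_l\frac{\Gamma(q,i\nu_l)}{z-i\nu_l}.
\end{align}
We work on a line $\Im z=\eta\ge\eta_0$, where $\eta$ is an odd multiple of $\pi T/2$. This line avoids the poles of both $f$ and $b$. For a regular trial spectrum $A'$ and an array $\hat\Gamma(q,i\nu_l)$ of Matsubara data we define
\begin{equation}
\label{eq:Psi}
\Psi[A',\hat\Gamma](p,z)=\int_k\Bigl\{\int A'(k,d\eps)\,[f(\eps)+b(z+\eps)]\,\Gamma'(p+k,z+\eps)
+T\sum_l\hat\Gamma(p+k,i\nu_l)\,G'(k,i\nu_l-z)\Bigr\}.
\end{equation}
From here on, primed functions are those computed from $A'$. If $A'$ is normal, Eq.~\eqref{eq:bid} shows that $\Psi[A',\Gamma']=\Phi[A',B']$. The advantage of Eq.~\eqref{eq:Psi} is that the trial pair propagator is needed only on the line. The critical mode $\nu_l=0$ is taken from the data, so an iterate that crosses the Thouless instability does no harm.

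\section{Convergent solution in real frequency}
\label{sec:solver}

We measure self-energies in the norm
\begin{equation}
\|X\|=\sup_{p,\;\Im z=\eta}\bigl(\kappa+|f(z)|\bigr)|X(p,z)|,\qquad \kappa=(E/\eta)^{3/4}.
\end{equation}
The weight is chosen because resonant scattering has no scale of its own. One term in our estimate of the response of $\Psi$ to an error in $\Sigma'$ stays of order one however large $\eta$ is. That term carries errors from negative to positive frequency only. The way back requires another particle or pair from the medium and costs a factor $\kappa^2$. With the weight, each direction contributes a factor $\kappa$.

Errors $u$ of fermionic and $v$ of bosonic Matsubara data are measured by the dimensionless number
\begin{equation}
D(u,v)=\frac1{E^{5/4}}\int_kT\sum_l\frac{|u(k,i\omega_l)|}{|\omega_l|^{1/4}}
+\frac1E\int_qT\sum_l\frac{|v(q,i\nu_l)|}{T+|\nu_l|}.
\end{equation}
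It is finite for errors that decay as $(k^2+|\omega_l|)^{-5/2}$ and $(q^2+|\nu_l|)^{-2}$. These are the orders of the leading medium corrections to $G$ and $\Gamma$, so the tails of the data need not be exact. Our central estimate, proved in Appendix~\ref{app:contr}, is the following.

\begin{lemma}
\label{lem:contr}
Let $A$ be a solution and $A'$ any regular spectrum. With a numerical constant $c_1$,
\begin{equation}
\label{eq:contr}
\|\Psi[A',\hat\Gamma]-\Sigma\|\le c_1\kappa\,\|\Sigma'-\Sigma\|+c_1(\beta\eta)^{9/4}E\;D(G'-G,\hat\Gamma-\Gamma).
\end{equation}
\end{lemma}

The solver takes the following input from an imaginary-time calculation: values $\hat G$ and $\hat\Gamma$ at the Matsubara frequencies with error bars $|\hat G-G|\le u$ and $|\hat\Gamma-\Gamma|\le v$, an integrable upper bound $\bar n(p)\ge n(p)$, and an upper bound on $\mathcal C$. We set $\Din=D(u,v)$ and choose $E$ according to Eq.~\eqref{eq:E} and such that $3\int_p\bar n(p)\le E^{3/2}$. Let $\mathcal A$ be the set of spectra with
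\begin{equation}
\label{eq:adm}
|G'-\hat G|\le u\ \text{ at all }i\omega_l,\qquad n'(p)\le\bar n(p),\qquad |\Sigma'|\le E\ \text{ for }\Im z\ge\eta_0 .
\end{equation}
By Lemma~\ref{lem:apriori} this set contains the solution. We start from any member of $\mathcal A$, however poor its line shape, and call it $A^{(0)}$. One iteration has three steps.
\begin{enumerate}
\item \emph{Evaluate.} Compute $\Gamma^{(j)}$ on the line from Eqs.~\eqref{eq:Pi} and \eqref{eq:Gamma}, and then $\Psi[A^{(j)},\hat\Gamma]$. The computed function $\tilde\Psi$ may differ from the exact one by $rE$ in norm. All Green functions are evaluated away from the real axis, so no narrow peak has to be resolved.
\item \emph{Fit.} Choose $\tilde A\in\mathcal A$ such that $\|\tilde\Sigma-\tilde\Psi\|$ is within $rE$ of its infimum over $\mathcal A$. This is a separate problem for each $p$.
\item \emph{Compress.} Divide the real axis into intervals of width $T$. On each interval replace $\tilde A(p,d\eps)$ by its $R$-point Gauss quadrature, $R\ge1$, that is, by $R$ poles of positive weight with the same first $2R$ moments. A measure with at most $R$ poles is left unchanged. The result is $A^{(j+1)}$.
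\end{enumerate}
Every iterate is positive and satisfies the normalization sum rule exactly.

\begin{theorem}
\label{thm:main}
Let $A$ be a solution at any $a$, $\mu$, and $T$, and choose $\eta$ so large that $\theta=2c_1(E/\eta)^{3/4}\le1/2$. Define
\begin{equation}
\label{eq:Delta}
\Delta_j=\theta^j+(\beta\eta)^{5/2}\bigl[(4\pi)^{-2R}+\Din\bigr]+r .
\end{equation}
Then for every starting spectrum in $\mathcal A$, for all $j$, all momenta, and all $z$ on the line,
\begin{equation}
\label{eq:main}
\|\Sigma^{(j)}-\Sigma\|\lesssim E\Delta_j,\qquad
|G^{(j)}-G|\lesssim\frac{\eta\,\Delta_j}{|z-\xi_p|^2},\qquad
|\Pi^{(j)}-\Pi|\lesssim|s|^{1/2}\Delta_j,\qquad
|\Gamma^{(j)}-\Gamma|\lesssim\frac{\Delta_j}{|s|^{1/2}} .
\end{equation}
\end{theorem}

\emph{Proof.} Appendix~\ref{app:gauss} shows that compression turns any $\tilde A\in\mathcal A$ into a regular spectrum $A_c$ with
\begin{equation}
\label{eq:compress}
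\|\Sigma_c-\tilde\Sigma\|\lesssim E(4\pi)^{-2R},\qquad
D(G_c-\tilde G,0)\lesssim(\beta E)^{1/4}(4\pi)^{-2R}.
\end{equation}
Members of $\mathcal A$ differ from $G$ by at most $2u$ at the Matsubara frequencies. All iterates are therefore regular and obey
\begin{equation}
\label{eq:Dj}
D(G^{(j)}-G,\hat\Gamma-\Gamma)\lesssim\Din+(\beta E)^{1/4}(4\pi)^{-2R}.
\end{equation}
The solution is a competitor in the fit, so $\|\tilde\Sigma-\tilde\Psi\|\le\|\Sigma-\tilde\Psi\|+rE$. The triangle inequality then gives
\[
\|\tilde\Sigma-\Sigma\|\le2\|\Psi[A^{(j)},\hat\Gamma]-\Sigma\|+3rE .
\]
With $d_j=\|\Sigma^{(j)}-\Sigma\|$, Eqs.~\eqref{eq:contr}, \eqref{eq:compress}, and \eqref{eq:Dj} imply
\[
d_{j+1}\le\theta d_j+cE\bigl\{(\beta\eta)^{5/2}[(4\pi)^{-2R}+\Din]+r\bigr\}.
\]
Since $d_0\le4E$ and $\theta\le1/2$, summing the geometric series gives the first bound. The second follows from $G^{(j)}-G=G^{(j)}G\,(\Sigma^{(j)}-\Sigma)$, Eq.~\eqref{eq:Gbound}, and $E/\kappa\le\eta$. The third follows from Eq.~\eqref{eq:dPibound} together with Eq.~\eqref{eq:Dj}. The fourth follows from $\Gamma^{(j)}-\Gamma=\Gamma^{(j)}\Gamma\,(\Pi^{(j)}-\Pi)$ and Eq.~\eqref{eq:Gammabound}. \hfill$\square$

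The fit may have many nearly optimal solutions with very different fine structure, and the theorem holds for any of them. The fit also reduces to convex feasibility problems. Indeed, a condition $|\Sigma'(z)-W|\le\rho$ confines $G'(z)$ to a disk if $\rho<|z-\xi_p-W|$, and $G'$ is linear in $A'$. This inequality holds for the constraint in Eq.~\eqref{eq:adm}. For the objective one has $W=\tilde\Psi$, and both $|W-\Sigma|$ and the relevant radii are $\lesssim\eta\Delta_{j+1}$. It therefore holds as soon as $\Delta_{j+1}$ is below a numerical constant.

\section{Error bounds for Luttinger-Ward spectra}
\label{sec:spectra}

\subsection{Fermion and pair spectra at finite resolution}

We now transfer Theorem~\ref{thm:main} from the line to real time and real frequency. The function $g(p,t)=\int e^{-i\eps t}A(p,d\eps)$ is the inverse Laplace transform of $G$ along the line, so Eq.~\eqref{eq:main} gives
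\begin{equation}
\label{eq:time}
|g^{(j)}(p,t)-g(p,t)|\lesssim e^{\eta|t|}\Delta_j .
\end{equation}
The number of iterations needed for a probe of duration $t$ thus grows at most linearly in $Et$.

Next let $\varphi_\gamma$ be the normalized Gaussian of standard deviation $\gamma>0$. Shifting the contour gives
\begin{equation}
(\varphi_\gamma*A)(p,\eps)=-\frac1\pi\Im\int_{\Im z=\eta}dz\,\varphi_\gamma(\eps-z)\,G(p,z),
\end{equation}
and likewise for $B$ in terms of $\Gamma$. For the iterates we take this formula as the definition of the broadened pair spectrum. The integral of $|\varphi_\gamma|$ along the line equals $e^{\eta^2/2\gamma^2}$. Hence, at all momenta and real frequencies,
\begin{equation}
\label{eq:gauss}
|\varphi_\gamma*(A^{(j)}-A)|\lesssim\eta^{-1}e^{\eta^2/2\gamma^2}\Delta_j,\qquad
|\varphi_\gamma*(B^{(j)}-B)|\lesssim\eta^{-1/2}e^{\eta^2/2\gamma^2}\Delta_j .
\end{equation}
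This is the result announced in Eq.~\eqref{eq:summary}. Each additional pole per interval reduces the bound on the discretization error by the factor $(4\pi)^2\approx158$.

Lorentzian broadening corresponds to $z=x+i\gamma$. For $0<\gamma\le\eta$ and $\Delta_j\le1$ we have
\begin{equation}
\label{eq:lorentz}
|G^{(j)}-G|\lesssim\gamma^{-1}\Delta_j^{\gamma/2\eta},\qquad
|\Gamma/\Gamma^{(j)}-1|\lesssim(\eta/\gamma)^3\Delta_j^{\gamma/2\eta}.
\end{equation}
To see this, apply Hadamard's three-lines theorem in the strip $\gamma/2\le\Im z\le\eta$, with Eq.~\eqref{eq:main} on the upper edge. The interpolation exponent at height $\gamma$ is at least $\gamma/2\eta$. For fermions, $|G^{(j)}-G|\le4/\gamma$ throughout the strip. For pairs, the function $(\Pi^{(j)}-\Pi)/\sqrt{s+i\eta}$ is $\lesssim\eta/\gamma$ in the strip, because the part of Eq.~\eqref{eq:Pi} without Fermi functions obeys Eq.~\eqref{eq:harnack} and the rest is at most $2E^{3/2}/\Im z$. Finally, $\Gamma/\Gamma^{(j)}-1=\Gamma\,(\Pi-\Pi^{(j)})$, and Eq.~\eqref{eq:harnack} for $z\Gamma$ gives $|\Gamma|\lesssim(\eta/\gamma)^2|s+i\eta|^{-1/2}$ at height $\gamma$.

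\subsection{Comparison with analytic continuation}

The linear dependence on $\Din$ in Eq.~\eqref{eq:gauss} cannot be obtained from positivity and normalization alone. Consider the two spectra
\begin{equation}
A_\pm(\eps)=Z^{-1}\cosh(\beta\eps/2)\,e^{-\eps^2/2\lambda^2}\,(1\pm\sin\eps t),
\end{equation}
which have the same normalization $Z$, and let $t\to\infty$ at fixed $\lambda$. The imaginary-time kernel is $e^{-\eps(\tau-\beta/2)}/[2\cosh(\beta\eps/2)]$, so all integrals are Gaussian. The two imaginary-time Green functions differ by $\mathcal O(e^{-\lambda^2t^2/2})$, uniformly in $\tau$. The largest difference between the broadened spectra $\varphi_\gamma*A_\pm$ is of order
\[
\bigl(e^{-\lambda^2t^2/2}\bigr)^{\gamma^2/(\lambda^2+\gamma^2)}.
\]
Since $\lambda$ is arbitrary, no power of the data error bounds the error of the broadened spectrum. Linear stability comes from the self-consistency equation.

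\subsection{Residual bound and the conventional iteration}

Lemma~\ref{lem:contr} also applies to spectra obtained in other ways. For $c_1\kappa\le1/2$ and any regular $A'$, the triangle inequality gives
\begin{equation}
\label{eq:residual}
\|\Sigma'-\Sigma\|\le2\|\Sigma'-\Psi[A',\hat\Gamma]\|+2c_1(\beta\eta)^{9/4}E\,\bigl[\Din+D(G'-\hat G,0)\bigr].
\end{equation}
The right side contains only the trial spectrum and the input. Through the steps that led to Eqs.~\eqref{eq:time}--\eqref{eq:lorentz}, a small residual together with agreement in imaginary time bounds the error of the broadened spectra.

The conventional iteration \cite{enss}, before discretization, reads
\begin{equation}
\Sigma^{(j+1)}=\alpha\,\Phi[A^{(j)},B^{(j)}]+(1-\alpha)\Sigma^{(j)},\qquad0<\alpha\le1 .
\end{equation}
Suppose that it starts from a regular spectrum and that its iterates remain normal, with $n\le E^{3/2}$ and $\mathcal C\le E^2$. They are then all regular by Lemma~\ref{lem:apriori}. Lemma~\ref{lem:contr} with $\hat\Gamma=\Gamma^{(j)}$ gives
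\begin{equation}
d_{j+1}\le(1-\alpha+\alpha c_1\kappa)\,d_j+c_1(\beta\eta)^{9/4}E\,D_j,\qquad D_j=D(G^{(j)}-G,\Gamma^{(j)}-\Gamma).
\end{equation}
Here $\eta$ enters only the analysis, so $\kappa$ can be chosen as small as we like. If $D_j\to0$, then $d_j\to0$. If $D_j=\mathcal O(\rho^j)$ with $1-\alpha<\rho<1$, then also $d_j=\mathcal O(\rho^j)$. Convergence of the Matsubara values therefore implies convergence of the Gaussian-broadened fermion and pair spectra at the same rate.

\section{Discussion}
\label{sec:disc}

We have shown that once the imaginary-time Luttinger-Ward problem is solved to finite accuracy, the real-frequency problem can be solved by an iteration that always converges. The statement covers the whole normal state of the BCS-BEC crossover. Errors made in successive steps do not accumulate, and the frequency discretization converges exponentially without any assumption on the smoothness of the self-energy. The proximity of $T_c$ matters only in the imaginary-time calculation, which has to supply the static pair propagator to the stated accuracy.

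The result has definite limits. We have not evaluated the constants $c_0$ and $c_1$. The line may have to lie well above $E$, and the prefactors in Eq.~\eqref{eq:gauss} are then very large at fine resolution. The bounds thus establish rates of convergence and are not yet tight numerical error bars. They concern spectra at a finite, though arbitrary, resolution, whereas the first-order estimate of Ref.~\cite{enss} refers to the unbroadened self-energy. Momentum grids and finite integration ranges must meet the tolerance $r$ and the constraints \eqref{eq:adm}, and we have not estimated what this costs. The solver has not been implemented. Finally, all errors are measured from the Luttinger-Ward solution, which is itself an approximation to the Fermi gas.

Natural extensions are the polarized gas, two dimensions, and the superfluid state. It would also be useful to exploit the decay of correlations at long times, which our proof ignores and which may remove much of the growth in Eq.~\eqref{eq:time}. This would be a step toward error bounds for transport coefficients.

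\appendix

\section{Proof of the contraction estimate}
\label{app:contr}

We write $\delta X=X-X'$, $d=\|\delta\Sigma\|$, $D=D(\delta G,\Gamma-\hat\Gamma)$, and $L=\beta\eta\ge\beta E\ge1$. We may assume $D<\infty$. Unless stated otherwise, $z=x+i\eta$. Bounds in the lower half plane follow by complex conjugation.

\subsection{Preliminary bounds}

On the line $e^{\beta z}$ is purely imaginary. Hence $|f(z)|=|b(z)|\le w(x)\equiv\min(1,e^{-\beta x})$ and $|1-f(z)|\le1$. From $\delta G=GG'\delta\Sigma$ and the definition of the norm,
\begin{equation}
\label{eq:dG}
|\delta G(k,z)|\le\frac{4d/\kappa}{|z-\xi_k|^2},\qquad
|f(z)\,\delta G(k,z)|\le\frac{4d\,\min(1,w(x)/\kappa)}{|z-\xi_k|^2}.
\end{equation}
We will use detailed balance in the form
\begin{equation}
\label{eq:db}
b(z_1+z_2)\,[1-f(z_1)-f(z_2)]=f(z_1)f(z_2).
\end{equation}
With $x_+=\max(x,0)$ one has $|x|+k^2/2=(\xi_k-x)+2x_++\mu$. For any $y>0$ this implies
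\begin{equation}
\label{eq:weight}
\frac1{|x+iy-\xi_k|}\lesssim\frac{1+(x_++E)/y}{|x|+k^2+y},\qquad
\int_k\sup_x\frac{w(x)}{|x+iy-\xi_k|^2}\lesssim\frac{(1+E/y)^2}{\sqrt y}.
\end{equation}
The same bounds hold with $s$ and $q$ in place of $x+iy-\xi_k$ and $k$.

Matsubara sums lead to the heights $y_l=|\eta\pm\omega_l|$. These satisfy $y_l\ge\pi T/2$ and $|\omega_l|\lesssim Ly_l$. At any height $y\ge T$,
\begin{equation}
\label{eq:low}
|G|,\,|G'|\lesssim\frac{\beta E}{|x+iy-\xi_k|},\qquad
|\Gamma|\lesssim\frac{(\beta E)^2}{(Ey)^{1/4}}.
\end{equation}
For $y\ge\eta_0$ this follows from Lemma~\ref{lem:apriori}. For $y<\eta_0$ we apply Eq.~\eqref{eq:harnack} with $y'=\eta_0$ to $G$, $G'$, and $z\Gamma$.

We also need to control $|B|$. The Keldysh measure $(1+2b)B$ is at least $|B|$. Suppose that $\phi\ge0$ varies by at most a fixed numerical factor over any interval of length $\eta$. Then $\phi\lesssim P*\phi$, where $P$ is the normalized Lorentzian of half width $\eta$, and $P*B=-\Im\Gamma/\pi$ on the line. Moving the convolution onto the Keldysh measure gives
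\begin{equation}
\label{eq:B}
\int|B|(q,d\omega)\,\phi(\omega)\lesssim\int d\omega\,\phi(\omega)\,|\Im\Gamma(q,\omega+i\eta)|+N(q)\sup\phi .
\end{equation}
In particular, by Eq.~\eqref{eq:Gammabound} and H\"older's inequality, $\int|B|(q,d\omega)\,|z-\omega|^{-3/4}$ is bounded uniformly along the line whenever $N(q)<\infty$. This holds for every regular normal spectrum. It justifies the exchanges of frequency integrals and sums in Eq.~\eqref{eq:bid} and below.

\subsection{Pair propagator}

The bubble \eqref{eq:Pi} is a symmetric quadratic form in $A$, so $\delta\Pi$ is bilinear in $\delta A$ and $A+A'$. Integrating over $\delta A$ with Eq.~\eqref{eq:fid} gives $\delta\Pi=P_1+P_2$, where
\begin{align}
P_1&=\int_k\int(A+A')(q-k,d\eps)\,[1-f(\eps)-f(z-\eps)]\,\delta G(k,z-\eps),\\
P_2&=-\int_kT\sum_l\delta G(k,i\omega_l)\,(G+G')(q-k,z-i\omega_l).
\end{align}
For $P_1$ we use Eqs.~\eqref{eq:dG} and \eqref{eq:bubble}. For $P_2$ we use $|G+G'|\le2/y_l\lesssim T^{-3/4}L^{1/4}|\omega_l|^{-1/4}$. The result is
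\begin{equation}
\label{eq:dPibound}
|\delta\Pi|\lesssim\frac d{\kappa\eta}\,|s|^{1/2}+L\sqrt E\,D .
\end{equation}
Since $\delta\Gamma=\Gamma\Gamma'\delta\Pi$ with $|\Gamma\Gamma'|\lesssim1/|s|\le1/\eta$, and $(E/\eta)^{3/2}=\kappa^2$, it follows that
\begin{equation}
\label{eq:dGamma1}
E^{3/2}\sup_{q,x}|\delta\Gamma|\lesssim\kappa d+LED .
\end{equation}

The Bose-weighted difference is in addition integrable over $q$. By Eq.~\eqref{eq:db}, multiplication by $b(z)$ turns the bracket in $P_1$ into $f(\eps)f(z-\eps)$. The two momentum integrals then factorize, and Eqs.~\eqref{eq:dG} and \eqref{eq:weight} give
\[
\int_q\sup_x|b\,\Gamma\Gamma'P_1|\lesssim\frac{n+n'}\eta\int_k\sup_x|f\,\delta G|
\lesssim\frac{E^{3/2}}{\eta}\,\frac d{\kappa\sqrt\eta}=\kappa d .
\]
For $P_2$, Eqs.~\eqref{eq:low} and \eqref{eq:weight} and the Cauchy-Schwarz inequality in $q$ give
\[
\int_q\sup_x\frac{w(x)}{|s|}\,\bigl|(G+G')(q-k,z-i\omega_l)\bigr|
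\lesssim\frac{(\beta E)^2}{(\eta y_l)^{1/4}}\lesssim\frac{(\beta E)^2}{(T|\omega_l|)^{1/4}} .
\]
Multiplying by $|\delta G(k,i\omega_l)|$, summing over $l$, and integrating over $k$ yields a contribution $\lesssim(\beta E)^{9/4}ED$. Together,
\begin{equation}
\label{eq:dGamma2}
\int_q\sup_x|b\,\delta\Gamma|\lesssim\kappa d+L^{9/4}ED .
\end{equation}

\subsection{Fermion self-energy}

We split $\Sigma-\Psi[A',\hat\Gamma]=\Phi[\delta A,B]+(\Phi[A',B]-\Psi[A',\hat\Gamma])$. In the first term we integrate over $\delta A$ with Eq.~\eqref{eq:fid}, and in the second over $B$ with Eq.~\eqref{eq:bid}. This gives $\Sigma-\Psi=S_1+S_2+S_3$ with
\begin{align}
S_1&=-\int_k\int B(p+k,d\omega)\,[f(\omega-z)+b(\omega)]\,\delta G(k,\omega-z),\\
S_2&=\int_k\int A'(k,d\eps)\,[f(\eps)+b(z+\eps)]\,\delta\Gamma(p+k,z+\eps),\\
S_3&=\int_kT\sum_l\bigl[\delta G(k,i\omega_l)\,\Gamma(p+k,z+i\omega_l)
+(\Gamma-\hat\Gamma)(p+k,i\nu_l)\,G'(k,i\nu_l-z)\bigr].
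\end{align}
Equations~\eqref{eq:dGamma1} and \eqref{eq:dGamma2} bound the two terms of $S_2$, so that $|S_2|\lesssim\kappa d+L^{9/4}ED$. For $S_3$ we use Eq.~\eqref{eq:low} and $|G'|\le1/|\eta-\nu_l|\lesssim L/(T+|\nu_l|)$, and find $|S_3|\lesssim L^{9/4}ED$. The weight in the norm is at most $2$, so it remains to show that $\|S_1\|\lesssim\kappa d$.

By Eq.~\eqref{eq:db}, $f(z)[f(\omega-z)+b(\omega)]=b(\omega)[1-f(\omega-z)]$. Hence
\begin{equation}
|f(z)S_1|\le\mathcal C\sup|\delta G|\le\frac{4E^2d}{\kappa\eta^2}\le4\kappa d .
\end{equation}
The term with $b(\omega)$ in $S_1$ itself obeys the same bound. By Eq.~\eqref{eq:dG}, the term with $f(\omega-z)$ is at most $4dJ$, where
\begin{equation}
J=\int_k\int|B|(p+k,d\omega)\,\frac{\min(1,w(\omega-x)/\kappa)}{|\omega-z-\xi_k|^2}.
\end{equation}
This is the scale-invariant term mentioned in Sec.~\ref{sec:solver}. If $J\lesssim1$, then $\kappa|S_1|\lesssim\kappa d$ and the proof is complete.

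\subsection{The scale-invariant term}

Set $t=\omega-x$ and $Y=\eta+k^2$. Since $\ln(1/\kappa)\le\eta/E\le\beta\eta$, the numerator in $J$ is at most $e^{1-t_+/\eta}$. By Eq.~\eqref{eq:weight}, the fraction in $J$ is then $\lesssim\phi_k(t)$, where
\[
\phi_k(t)=\frac{e^{-t_+/2\eta}}{t^2+Y^2}.
\]
This function is allowed in Eq.~\eqref{eq:B}, uniformly in $k$. The last term of that inequality contributes at most $\mathcal C/\eta^2\le1$. In the first term we have $\Re s=t-t_k$ with $t_k=|p+k|^2/4-2\mu-x$. From Eq.~\eqref{eq:Gammabound} and $\Re\sqrt s\le\sqrt{(\Re s)_+}+\sqrt\eta$ we obtain
\begin{equation}
\label{eq:ImGamma}
|\Im\Gamma(p+k,\omega+i\eta)|\lesssim\frac{\Theta(t-t_k)}{\sqrt{t-t_k}}+\frac{\eta^{1/4}}{|t-t_k|^{3/4}} .
\end{equation}
For the second piece, $\int dt\,|t-t_k|^{-3/4}/(t^2+Y^2)\lesssim Y^{-7/4}$ for any $t_k$, and $\eta^{1/4}\int_kY^{-7/4}\lesssim1$.

The first piece is the two-body continuum. It is supported on $t>t_k$, so its $t$ integral is at most
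\[
e^{-(t_k)_+/2\eta}\int_{t_k}^\infty\frac{dt}{\sqrt{t-t_k}\,(t^2+Y^2)}
=e^{-(t_k)_+/2\eta}\,\frac\pi Y\,\Im\frac1{\sqrt{t_k-iY}}
\le\frac\pi{k^2}\,\frac{e^{-(t_k)_+/2\eta}}{|t_k+i\eta|^{1/2}} .
\]
In polar coordinates the factor $1/k^2$ cancels the radial measure. Along any ray, $t_k=\varrho^2/4-X$, where $\varrho$ is the shifted radial variable and $X$ is a real constant. We extend the integral to all real $\varrho$. The region $t_k<0$ contributes at most
\[
\int_{\varrho^2<4X}\frac{d\varrho}{\sqrt{X-\varrho^2/4}}=2\pi .
\]
In the region $t_k\ge0$ we have $t_k\ge(|\varrho|-2\sqrt{X_+})^2/4$, so it contributes at most $\eta^{-1/2}\int d\varrho\,e^{-\varrho^2/8\eta}=\sqrt{8\pi}$. Thus $J\lesssim1$ uniformly in $p$ and $x$, which proves Lemma~\ref{lem:contr}. \hfill$\square$

\section{Error of the pole compression}
\label{app:gauss}

Let $I$ be one of the intervals of width $T$, and let $Q$ be the monic orthogonal polynomial of degree $R$ for $\tilde A$ restricted to $I$. The Gauss rule has its nodes at the zeros of $Q$, which lie in $I$. It has positive weights and is exact up to degree $2R-1$ \cite{gautschi}. Applying it to the polynomial $[1-Q(\eps)^2/Q(z)^2]/(z-\eps)$ shows that its error for the function $1/(z-\eps)$ equals
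\[
\frac1{Q(z)^2}\int_I\frac{Q(\eps)^2\,\tilde A(p,d\eps)}{z-\eps}.
\]
Among monic polynomials $Q$ has the smallest norm, so comparison with the Chebyshev polynomial gives $\int_IQ^2\tilde A\le4(T/4)^{2R}\tilde A(I)$. Let $\Im z=y\ge T$, and let $\ell\ge y$ be the distance from $z$ to $I$. Then $|Q(z)|\ge\ell^R$, and the error is at most $4(T/4y)^{2R}\,y\tilde A(I)/\ell^2$. Since $|z-\eps|\le2\ell$ on $I$, summing over intervals gives
\begin{equation}
\label{eq:gausserr}
|G_c-\tilde G|\le16\,(T/4y)^{2R}\,|\Im\tilde G| .
\end{equation}
No property of the line shape has been used.

For $y\ge\eta_0\ge4T$ this implies $|G_c|\ge|\tilde G|/2$. Moreover $|\Im\tilde G|/|\tilde G|^2\le y+E\le2y$, and therefore
\[
|\Sigma_c-\tilde\Sigma|=\frac{|G_c-\tilde G|}{|G_c\tilde G|}\le16T\,(T/4y)^{2R-1}\le E .
\]
This proves $|\Sigma_c|\le2E$ and the first part of Eq.~\eqref{eq:compress}. Compression preserves the weight of each interval, and $f$ varies across an interval by at most a factor $e$. Hence $n_c\le3\int_p\bar n(p)\le E^{3/2}$, and $A_c$ is regular.

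On the imaginary axis, Eqs.~\eqref{eq:Gbound} and \eqref{eq:weight} give $\int_k|\Im\tilde G(k,iy)|\lesssim\sqrt y$ for $y\ge\eta_0$. Since $y|\Im\tilde G(k,iy)|$ is nondecreasing in $y$, we have $\int_k|\Im\tilde G(k,iy)|\lesssim(\beta E)^{3/2}\sqrt y$ for all $y\ge\pi T$. Equation~\eqref{eq:gausserr} at $y=|\omega_l|$ now yields
\[
D(G_c-\tilde G,0)\lesssim(\beta E)^{1/4}(4\pi)^{-2R}\sum_l|2l+1|^{1/4-2R}.
\]
The sum is bounded uniformly for $R\ge1$, which proves the second part of Eq.~\eqref{eq:compress}.

\end{document}
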